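# Recursive Preferences, Early Resolution of Uncertainty, and the Rigidity of Epstein–Zin Utility

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper characterizes preference for early resolution of uncertainty for recursive preferences with an arbitrary continuous certainty equivalent. No independence axiom, functional form, or smoothness is assumed. With discount factor $\beta$, every such preference lies between two Kreps–Porteus preferences with Arrow–Pratt indices $A$ and $\beta A$, and the factor $\beta$ is sharp. If the preference is homothetic and its elasticity of intertemporal substitution is a constant other than one, it is exactly Epstein–Zin. For unit elasticity and Gaussian long-run risk, I also drop the assumption that information is always welcome. Some acceleration of news is then worth almost half of the welfare cost of risk, whatever the homothetic certainty equivalent. In this sense Epstein–Zin utility already has nearly the smallest possible timing premium.

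## 1. Introduction

Recursive preferences are the standard way to let risk aversion differ from the inverse of the elasticity of intertemporal substitution (EIS). They also make a decision maker (DM) care about when risk is resolved and how persistent it is. In the long-run risk model of Bansal and Yaron (2004), both concerns are large. The investor would give up roughly a quarter of lifetime consumption to resolve all risk early (Epstein, Farhi, and Strzalecki 2014), and 30–40% to remove its persistent component (Stanca 2023).

These figures assume that continuation utilities are evaluated by expected utility, as in Kreps and Porteus (1978). The framework of Epstein and Zin (1989) allows any certainty equivalent. Stanca notes that existing models tie both correlation aversion and the taste for information to risk aversion, and calls for a study of more general recursive models. Can another certainty equivalent break this link?

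Consider two trades. In the first, a single coin toss that fixes consumption forever is replaced by a fresh toss each period. In the second, a toss that will change consumption permanently at a distant date is revealed tomorrow. One would like a model in which the DM pays a lot for the first trade and little for the second.

I show that no such model exists among discounted recursive preferences that never refuse free information. For small stakes, if the distant date is discounted by one half, the second trade is worth about a quarter of the first. The reason is a result that holds for stakes of any size: preference for early resolution of uncertainty (PERU) forces the certainty equivalent to be almost expected utility.

### Preview of results

Theorem 1 characterizes PERU for a general time aggregator and a general certainty equivalent. It constructs a single von Neumann–Morgenstern index that bounds the DM's risk attitude from both sides.

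Theorem 2 shows that, under discounting, the two bounds can be taken to have Arrow–Pratt indices $A$ and $\beta A$. With the monthly discount factor $\beta=0.998$, these differ by 0.2%.

Theorem 3 treats homothetic preferences. If the EIS differs from one, PERU holds exactly for Epstein–Zin utility with risk aversion at least the inverse of the EIS. The independence axiom is thus a consequence of PERU. At unit EIS there are other solutions, and they show that the factor $\beta$ cannot be improved.

**Asset pricing.** These other solutions have almost the same state prices as Epstein–Zin utility (Proposition 1).

**Long-run risk.** One might instead give up PERU. Theorem 4 shows that this does not help in the Gaussian model with unit EIS. For every homothetic certainty equivalent, a fixed weighted average of two timing premia equals almost half of the welfare cost of risk. In a calibration where Epstein–Zin utility gives a timing premium of 27.2%, every such preference with the same cost of risk has a timing premium of at least 25.6%.

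### Related literature

The closest work is by Grant, Kajii, and Polak. Their 1998 paper characterizes preference for information by a substitution property and, for smooth preferences, by convexity of Gateaux derivatives. It relates this preference to aversion toward early and late risks, and shows by example that it does not imply expected utility. Their 2000 paper shows that PERU almost reduces two particular families, betweenness and rank-dependent utility, to the Kreps–Porteus model. Theorems 1–3 cover all continuous certainty equivalents, give the sharp size of the possible departure, and show that it vanishes in the homothetic case with non-unit EIS.

Restrictions implied by *indifference* to timing are studied by Chew and Epstein (1989) under risk, Strzalecki (2013) under ambiguity, and Lazrak (2004) in continuous time. Dillenberger (2010) studies preference for one-shot resolution. Ai, Bansal, Guo, and Yaron (2024) develop a local measure of PERU. My non-expected-utility example is an optimal risk attitude model in the sense of Sarver (2018).

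The proof of Theorem 1 combines two known ideas. The first is the expected utility core of a preference (Cerreia-Vioglio 2009; Cerreia-Vioglio, Maccheroni, and Marinacci 2017), represented through Dubra, Maccheroni, and Ok (2004). It replaces the derivatives used by Grant, Kajii, and Polak. The second is Debreu's (1976) least concave utility, of which I prove a local version.

## 2. Preliminaries

**Choice setting.** Let $C$ be a consumption set and $u:C\to\mathbb R$ a function whose range $J$ is a nondegenerate interval. Write $\Delta(J)$ for the probabilities with compact support in $J$, $\Delta_s(X)$ for the finitely supported probabilities on $X$, and $\delta_x$ for the point mass at $x$.

The set $D$ of temporal lotteries is the smallest set that contains every constant stream $\bar c$ and every pair $(c,m)$ with $c\in C$ and $m\in\Delta_s(D)$. These are finite probability trees that end in constant streams.

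A *certainty equivalent* is a map $M:\Delta(J)\to J$ with three properties:

- $M(\delta_x)=x$;
- $M$ is weakly increasing in first-order stochastic dominance;
- $M$ is weakly continuous on $\Delta(K)$ for every compact $K\subseteq J$.

For a random variable $X$, $M(X)$ denotes the value of $M$ at its law. An *aggregator* is a family of continuous, strictly increasing maps $w_c:J\to J$ with $w_c(u(c))=u(c)$.

**Definition 1 (Recursive preferences).** A preference $\succeq$ on $D$ has the recursive representation $(w,M)$ if it is represented by
$$V(\bar c)=u(c),\qquad V(c,m)=w_c\big(M(m\circ V^{-1})\big).$$
It is *discounted* if $w_c(x)=(1-\beta)u(c)+\beta x$ for some $\beta\in(0,1)$.

Call a continuous, strictly increasing $\phi:J\to\mathbb R$ an *index*, and set
$$M_\phi(p)=\phi^{-1}\Big(\int\phi\,dp\Big).$$
**Kreps–Porteus (KP)** preferences have $M=M_\phi$, and I denote their utility by $V_\phi$. Say that $f$ is a *convex transform* of $\phi$ if $f\circ\phi^{-1}$ is convex. For an index $f$, this is equivalent to $M_\phi\le M_f$.

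A discounted preference has *constant EIS* if $C=(0,\infty)$ and $u(c)=c^\rho/\rho$, where $c^0/0$ is read as $\log c$. The EIS is $1/(1-\rho)$. **Epstein–Zin (EZ)** preferences are the KP preferences of this kind with $\phi(u(c))=c^\alpha/\alpha$. Their relative risk aversion is $1-\alpha$. When $\rho=0$ and $\theta=-\alpha$, their certainty equivalent is
$$H_\theta(X)=-\tfrac1\theta\log\mathbb E e^{-\theta X},\qquad H_0(X)=\mathbb EX .$$

A preference with constant EIS is *homothetic* if multiplying all consumption by a positive constant preserves rankings. For $\rho\ne0$ this means $M(kX)=kM(X)$ for all $k>0$. For $\rho=0$ it means $M(X+k)=M(X)+k$ for all $k\in\mathbb R$.

### 2.1 Preference for information

**Definition 2 (PERU).** A preference exhibits PERU if, for all $c_0,c\in C$, $m,m',n\in\Delta_s(D)$, and $\lambda,\mu\in[0,1]$,
$$\Big(c_0,\ \lambda\big[\mu\delta_{(c,m)}+(1-\mu)\delta_{(c,m')}\big]+(1-\lambda)n\Big)\succeq\Big(c_0,\ \lambda\delta_{(c,\,\mu m+(1-\mu)m')}+(1-\lambda)n\Big).$$

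Both sides give the same distribution of consumption paths. On the left, in an event of probability $\lambda$, the DM learns one period earlier whether $m$ or $m'$ applies. PERU therefore holds whenever refining the filtration never lowers utility. This is the sense of preference for information in Grant, Kajii, and Polak (1998) and Skiadas (1998).

For KP preferences it is enough to test $\lambda=1$, as Stanca (2023) does. In general it is not (see Section 5).

## 3. Main results: early resolution and expected utility

**Theorem 1.** *A recursive preference $(w,M)$ exhibits PERU if and only if there is an index $\phi$ such that:*

*(a) for every $c\in C$, the map $p\mapsto\phi\big(w_c(M(p))\big)$ is convex on $\Delta(J)$;*

*(b) for all $p,r\in\Delta(J)$ and $\lambda\in[0,1]$,*
$$M\big(\lambda p+(1-\lambda)r\big)\ge M\big(\lambda\delta_{M_\phi(p)}+(1-\lambda)r\big).$$

*In this case the KP preference $(w,M_\phi)$ also exhibits PERU, and*
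$$M_\phi\le M\le M_{\phi\circ w_c}\qquad\text{for every }c\in C. \tag{1}$$

*Proof.* See the Appendix.

Condition (b) says that the DM is no more risk averse than $\phi$, whatever the lottery is mixed with. Condition (a) says that an expected utility maximizer with index $\phi$ would want the DM's next-period self to be informed. The content of the theorem is that one index serves for all lotteries.

**A bound on departures from expected utility.** Suppose the preference is discounted and $\phi$ has Arrow–Pratt index $A=-\phi''/\phi'$. The Arrow–Pratt indices of the two bounds in (1) then differ by
$$A(x)-\beta A(\beta x+y),\qquad y=(1-\beta)u(c).$$
This is Stanca's measure $ER_\phi(x,y)$ of preference for information. A weak taste for information thus leaves little room to depart from expected utility. Choosing $c$ separately at each utility level gives the next result.

**Theorem 2.** *Let a discounted recursive preference exhibit PERU, and let $\phi$ be as in Theorem 1. Then $\phi$ is concave, and on the interior of $J$ it has a positive, locally Lipschitz derivative. In particular, $A=-\phi''/\phi'$ exists almost everywhere.*

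*Let $\phi_\beta$ be an index with $\phi_\beta'=(\phi')^\beta$, so that its Arrow–Pratt index is $\beta A$. Then*
$$M_\phi\le M\le M_{\phi_\beta}\qquad\text{and}\qquad V_\phi\le V\le V_{\phi_\beta}. \tag{2}$$
*The statement is false if $\phi_\beta$ is replaced by $\phi_{\beta'}$ for any $\beta'>\beta$.*

*Proof.* See the Appendix.

The bounds hold at every horizon. Since $\phi_\beta$ is concave, PERU implies $M(X)\le\mathbb EX$. Since $A$ is locally bounded, PERU excludes first-order risk aversion at interior utility levels.

**Persistence and timing premia.** Let $(z_t)$ be a mean-zero process on a finite tree that is eventually constant along each path. Let $d_\eta$ be the temporal lottery with $u(c_t)=x+\eta z_t$. Define
$$Z_t=(1-\beta)\sum_{k\ge0}\beta^k\,\mathbb E_tz_{t+k},\qquad \Gamma=\sum_{t\ge1}\beta^t\,\mathbb E\big(Z_t-\mathbb E_{t-1}Z_t\big)^2 .$$

**Corollary 1.** *Under the assumptions of Theorem 2, at every interior $x$ where $\phi''(x)$ exists, as $\eta\to0$,*
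$$\tfrac12\beta A(x)\Gamma\eta^2+o(\eta^2)\le x-V(d_\eta)\le\tfrac12A(x)\Gamma\eta^2+o(\eta^2).$$

*Proof.* See the Appendix.

For the coin tosses of the Introduction, with outcomes $\pm1$, the values of $\Gamma$ are as follows.

| Plan | $\Gamma$ |
|---|---|
| One permanent toss at date 1 | $\beta$ |
| A fresh toss each period, up to any horizon | at most $\beta(1-\beta)$ |
| One permanent toss at date $T$ | $\beta^T$ |
| The same toss, revealed at date 1 | $\beta^{2T-1}$ |

Take $T$ with $\beta^T$ closest to $1/2$, and suppose $A(x)>0$. For small stakes, the value of the second trade divided by that of the first is $1/4+O(1-\beta)$, whatever $u$ and $M$ are.

**Homothetic preferences.** Under the usual assumptions of macro-finance, the two bounds often coincide.

**Theorem 3.** *Consider a homothetic recursive preference with constant EIS.*

*(i) If $\rho\neq0$, it exhibits PERU if and only if it is an EZ preference with $\alpha\le\rho$.*

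*(ii) If $\rho=0$, it exhibits PERU if and only if (a) and (b) hold with $\phi'(x)=e^{-\theta x}$ for some $\theta\ge0$. In that case $H_\theta\le M\le H_{\beta\theta}$.*

*Proof.* See the Appendix.

For example, if $\beta=0.998$ and $\theta=9$ in part (ii), utility lies between the EZ utilities with risk aversion $10$ and $9.982$. The next example uses this whole range.

**Example 1.** Let $\rho=0$ and $\theta>0$. Let $\ell_k(y)=(1-\beta)k^\beta+\beta k^{\beta-1}y$ be the tangent to $y^\beta$ at $k$. Set
$$h_z(y)=\min_{k\in[z,2z]}\ell_k(y),\qquad M(X)=-\frac1{\beta\theta}\log\ \inf_{z>0}\mathbb E\,h_z\big(e^{-\theta X}\big).$$
This preference is homothetic and exhibits PERU. Its certainty equivalent equals $H_{\beta\theta}$ on small gambles and stays within a constant of $H_\theta$ on all gambles. These claims are verified in the proof of Theorem 2. △

## 4. Applications

### 4.1 Asset pricing

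Long-run risk models usually set the EIS above one. By Theorem 3, a homothetic investor with such an EIS and PERU is an EZ investor. No alternative certainty equivalent is available.

At unit EIS there are alternatives. Close utilities need not have close derivatives, so prices require a separate argument.

Fix finitely many states with probabilities $p_i>0$, and regard $M$ as a function of the vector $x$ of continuation utilities. This function is Lipschitz. Wherever it is differentiable, $q=\nabla M(x)$ is a probability vector, and the Arrow price of state $i$ is $\beta q_i\,c_t/c_{t+1,i}$. For the EZ certainty equivalent $H_{\beta\theta}$, the corresponding vector is $q_i^*\propto p_ie^{-\beta\theta x_i}$.

**Proposition 1.** *In Theorem 3(ii), assume PERU and $\theta>0$. Set*
$$\kappa=\frac{1-\beta}{\beta},\qquad \varepsilon=\theta\big(H_{\beta\theta}(x)-H_\theta(x)\big).$$
*If $M$ is differentiable at $x$, then for every set of states $S$,*
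$$|q(S)-q^*(S)|\le\max\big\{2\varepsilon,\sqrt{\kappa\varepsilon}\big\}.$$

*Proof.* See the Appendix.

For small risks, $\varepsilon\approx\frac12(1-\beta)\theta^2\operatorname{Var}(x)$. With $\beta=0.998$ and a monthly price of risk $\theta\sqrt{\operatorname{Var}(x)}=0.15$, the bound is about $0.0002$.

### 4.2 The timing premium under long-run risk

A DM who sometimes dislikes information escapes Theorems 1–3. Could such a DM have uniformly small timing premia? In this subsection I drop PERU, continuity, and monotonicity.

**The model.** Let $u=\log$, and assume only that $M$ commutes with translations on normal laws:
$$M\big(N(\mu,s)\big)=\mu-\psi(s),\qquad\psi(0)=0 .$$
Here $s$ is the variance, and $\psi:[0,\infty)\to\mathbb R$ is otherwise arbitrary.

Let $B$ be a standard Brownian motion in $\mathbb R^d$, and put $\epsilon_j=B_j-B_{j-1}$. Consumption satisfies
$$\log c_t=\mathbb E\log c_t+\sum_{j=1}^tb_{t-j}\cdot\epsilon_j,\qquad \sum_t\beta^t\big(|\mathbb E\log c_t|+|b_t|\big)<\infty .$$
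Define
$$U_t=(1-\beta)\sum_{k\ge0}\beta^k\log c_{t+k},\qquad \bar b=(1-\beta)\sum_{k\ge0}\beta^kb_k,$$
and assume $\sigma_U^2:=|\bar b|^2>0$.

A *schedule* is a nondecreasing deterministic sequence $\tau$ with $\tau_0=0$ and $t\le\tau_t\le\infty$. At date $t$ the DM knows $B$ up to time $\tau_t$. The schedule changes information only, and leaves consumption as it is.

The news $\mathbb E_tU_t-\mathbb E_{t-1}U_t$ is normal and independent of the past. Let $s_t$ be its variance. When $\psi(s_t)$ is bounded in $t$, the recursion $V_t=(1-\beta)\log c_t+\beta M_t(V_{t+1})$, with $M_t$ applied to the conditional law, is solved by
$$V_t=\mathbb E_tU_t-\sum_{k\ge1}\beta^k\psi(s_{t+k}). \tag{3}$$
This is the only solution that differs from $\mathbb E_tU_t$ by a bounded deterministic sequence. In the EZ case it is the one used by Epstein, Farhi, and Strzalecki; see Montrucchio and Stanca (2026) on other solutions. Write $V(\tau)$ for $V_0$.

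The gradual schedule $\tau^g_t=t$ has $s_t=\sigma_U^2$. Its *welfare cost of risk*, relative to expected logarithmic utility, is
$$G=\mathbb EU_0-V(\tau^g)=\frac{\beta\,\psi(\sigma_U^2)}{1-\beta}.$$

**Theorem 4.** *Let $T$ be a positive integer such that*
$$e_T:=\frac{1-\beta^2}{\beta^2(1-\beta^{2T})}<1\qquad\text{and}\qquad\chi_T:=1-\frac1{(1+\beta^T)(1-e_T)}>0 .$$
*There are schedules $\tau^g\le\tau^b\le\tau^f$ and a number $\chi\in[\chi_T,1)$, none of which depends on $\psi$, such that*
$$\chi\big[V(\tau^f)-V(\tau^g)\big]+(1-\chi)\big[V(\tau^f)-V(\tau^b)\big]=\chi G. \tag{4}$$
*Hence, if $G\ge0$, one of these two accelerations of news is worth at least $\chi_TG$.*

*With $T=\lceil(1-\beta)^{-1/2}\rceil$, one has $\chi_T=\frac12-O(\sqrt{1-\beta})$ as $\beta\to1$. The limit $\frac12$ is optimal: under EZ utility with $\theta\ge0$, the greatest value of an acceleration is $\beta G/(1+\beta)$.*

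*Proof.* See the Appendix.

The fast schedule $\tau^f$ resolves everything in $T$ announcements. The batched schedule $\tau^b$ makes announcements of the same variance, but as late as possible. Both use $M$ only through one gamble, so the ratio of their costs does not depend on $M$.

For $\beta=0.998$ and $T=32$, we have $\chi_T>0.466$. The batched schedule is then never more than nine months ahead of consumption.

**Calibration.** Consider the process
$$\log(c_{t+1}/c_t)=\mu+x_t+\sigma\epsilon_{c,t+1},\qquad x_{t+1}=ax_t+\zeta\sigma\epsilon_{x,t+1},$$
with $x_0=0$, $\sigma=0.0078$, $\zeta=0.044$, and $a=0.979$. Then
$$\sigma_U^2=\sigma^2\Big[1+\frac{\zeta^2\beta^2}{(1-\beta a)^2}\Big].$$

A utility gain $\Delta$ corresponds to a premium of $1-e^{-\Delta}$ of lifetime consumption. EZ utility with risk aversion 10 gives $G\approx0.636$ and a timing premium of 27.2%. By Theorem 4, every $\psi$ with the same $G$ gives a timing premium of at least 25.6% for one of the two accelerations.

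Stanca's persistence premium is $\pi=1-e^{-(G-G_0)}$, where $G_0$ is the cost of risk when $a=0$. If $G\ge G_0\ge0$, one of the two timing premia is therefore at least
$$1-(1-\pi)^{0.466}.$$
A persistence premium of 30% forces a timing premium above 15%. One of 40% forces a timing premium above 21%.

## 5. Concluding remarks and discussion

The link between aversion to persistent risk and demand for information does not come from the independence axiom. It remains for every discounted recursive preference with PERU. In the homothetic Gaussian model with unit EIS, it remains even without PERU.

**The role of the axiom.** Definition 2 covers signals that arrive only in some events, and this matters. Let $\phi_k(x)=x+\max\{x-k,0\}$ and $M=\sup_{k\in\mathbb R}M_{\phi_k}$. This $M$ commutes with increasing affine maps. Evaluating a lottery in two stages weakly raises it, because each $M_{\phi_k}$ is unaffected by staging. The discounted preference therefore satisfies Definition 2 for $\lambda=1$. Yet $M(X)>\mathbb EX$ for nondegenerate $X$, so by Theorem 2 this DM refuses some free signal.

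**Scope.** Theorem 3(i) uses the full consumption range $(0,\infty)$, whereas Theorem 2 holds on any interval. Theorem 4 uses unit EIS and Gaussian shocks. I do not obtain a comparable bound for preferences that violate PERU at other elasticities.

**Other models.** The results concern objective risk and a certainty equivalent that depends on neither date nor history. They do not restrict ambiguity models or the dynamically inconsistent preferences of Andries, Eisenbach, and Schmalz (2024). They also leave room for non-homothetic KP models, such as those of Andreasen and Jørgensen (2020) and Stanca (2023). For small risks, however, discounted KP models with PERU remain subject to Corollary 1.

## Appendix: Proofs

### A.1 A most concave index

A *path* is a continuous map from a compact real interval into $J$. Let $\Omega$ be a family of paths that is closed under restriction to subintervals. Call a function $v$ on an interval $K\subseteq J$ *$\Omega$-convex* if it is continuous and nondecreasing, and $v\circ\omega$ is convex for every $\omega\in\Omega$ with range in $K$.

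**Lemma 1.** *Suppose that:*

1. *every point of $J$ has a neighborhood in $J$ contained in the range of a nondecreasing path in $\Omega$;*
2. *every compact interval in $J$ carries a strictly increasing $\Omega$-convex function.*

*Then there is an $\Omega$-convex index $\phi$ on $J$ such that every $\Omega$-convex function on a subinterval is a convex transform of $\phi$ there.*

*Proof.* The argument follows Perron's method. Fix $K=[a,b]\subseteq J$ with $a<b$, and define pointwise
$$f=\sup\{v:\ v\text{ is }\Omega\text{-convex on }K,\ v(a)=0,\ v(b)=1\}.$$
Then $f$ is nondecreasing and lower semicontinuous, and $f\circ\omega$ is convex for every $\omega\in\Omega$ with range in $K$. By assumption 2, $f>0$ on $(a,b]$.

*Continuity.* Monotonicity and lower semicontinuity give left continuity. Let $x<b$. By assumption 1, there is a nondecreasing path $\omega:[s_0,s_1]\to K$ in $\Omega$ with $\omega(s_0)=x$ and $\omega(s)>x$ for $s>s_0$. Convexity gives $\limsup_{s\downarrow s_0}f(\omega(s))\le f(x)$. So $f$ is right continuous at $x$.

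*Strict monotonicity.* Suppose $f=k$ on $[x_1,x_2]$ with $x_1<x_2$. Then $k>0$, so $x_0=\min\{x:f(x)=k\}$ lies in $(a,x_2)$. Take a nondecreasing path in $\Omega$, with range in $[a,x_2]$, that starts below $x_0$ and ends above it. Along this path $f$ starts below $k$, equals $k$ at an interior point, and ends at $k$. This contradicts convexity.

*Maximality.* Let $v$ be $\Omega$-convex on $[x_1,x_2]\subseteq K$, with $v(x_1)<v(x_2)$. Rescale it affinely so that $v(x_i)=f(x_i)$ for $i=1,2$. Let $\tilde f=\max\{f,v\}$ on $[x_1,x_2]$ and $\tilde f=f$ elsewhere. Then $\tilde f$ is continuous and nondecreasing, with $\tilde f(a)=0$ and $\tilde f(b)=1$.

Take $\omega\in\Omega$ with range in $K$, and an interior parameter $s$. If $\tilde f(\omega(s))=f(\omega(s))$, the convex function $f\circ\omega$ touches $\tilde f\circ\omega$ from below at $s$. Otherwise $\omega(s)\in(x_1,x_2)$, and $v\circ\omega$ does so on a neighborhood of $s$. A continuous function with a local supporting line at every interior point is convex. Thus $\tilde f$ is $\Omega$-convex, and so $\tilde f\le f$.

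Hence $v\le f$ on $[x_1,x_2]$, which says that $v\circ f^{-1}$ lies below its chord. The same is trivially true if $v(x_1)=v(x_2)$. Applying this on all subintervals shows that $v$ is a convex transform of $f$.

*Patching.* If $K\subseteq K'$, the functions constructed on $K$ and $K'$ are convex transforms of each other on $K$. They therefore agree there up to a positive affine transformation. Exhaust $J$ by compact intervals and normalize at two fixed points. The resulting functions fit together to give $\phi$. ∎

### A.2 Proof of Theorem 1

Write $p\succeq^*q$ if
$$M(\lambda p+(1-\lambda)r)\ge M(\lambda q+(1-\lambda)r)\quad\text{for all }\lambda\in[0,1],\ r\in\Delta(J).$$
Lotteries over constant streams realize every element of $\Delta_s(J)$. By continuity, PERU is therefore equivalent to
$$\mu\delta_{w_c(M(p))}+(1-\mu)\delta_{w_c(M(q))}\ \succeq^*\ \delta_{w_c(M(\mu p+(1-\mu)q))} \tag{5}$$
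for all $c\in C$, $\mu\in[0,1]$, and $p,q\in\Delta(J)$.

*Sufficiency.* Let $\xi$ be the left side of (5). By (b), $\xi\succeq^*\delta_{M_\phi(\xi)}$. By (a), $M_\phi(\xi)\ge w_c(M(\mu p+(1-\mu)q))$. Monotonicity of $M$ gives (5).

*Necessity.* I use the following theorem of Dubra, Maccheroni, and Ok (2004). Let $K$ be a compact metric space. Let a reflexive, transitive relation on $\Delta(K)$ be weakly closed and preserved by mixing both sides with a common lottery. Then there is a set $\mathcal U_K$ of continuous functions on $K$ such that $p$ is related to $q$ exactly when $\int v\,dp\ge\int v\,dq$ for all $v\in\mathcal U_K$.

The restriction of $\succeq^*$ to $\Delta(K)$ has these properties for every compact interval $K\subseteq J$. Each $v\in\mathcal U_K$ is nondecreasing, because $\delta_y\succeq^*\delta_x$ for $y\ge x$.

Let $\Omega$ consist of all restrictions of the paths
$$s\mapsto w_c\big(M((1-s)p+sq)\big),\qquad s\in[0,1].$$
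Applying (5) to two lotteries on the segment from $p$ to $q$ shows that each $v\in\mathcal U_K$ is $\Omega$-convex on $K$.

I now check the assumptions of Lemma 1. Given $x\in J$, choose $c$ with $u(c)=x$ and a neighborhood $[a,b]$ of $x$ in $J$. The path with $p=\delta_a$ and $q=\delta_b$ is nondecreasing and has range $[w_c(a),w_c(b)]$. This is a neighborhood of $x$ in $J$, because $w_c$ is strictly increasing and fixes $x$. So assumption 1 holds.

If $x<y$ in $K$, then $\delta_x\succeq^*\delta_y$ fails, so some $v\in\mathcal U_K$ has $v(x)<v(y)$. Choose one such function $v_n$ for each rational pair in $K$. Then $\sum_n2^{-n}v_n/(1+\|v_n\|_\infty)$ is strictly increasing and $\Omega$-convex. So assumption 2 holds.

Let $\phi$ be given by Lemma 1. Its $\Omega$-convexity is (a). Every $v\in\mathcal U_K$ is a convex transform of $\phi$, so Jensen's inequality gives $\int v\,dp\ge v(M_\phi(p))$ for $p\in\Delta(K)$. Hence $p\succeq^*\delta_{M_\phi(p)}$, which is (b).

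*The bounds.* Condition (b) with $\lambda=1$ gives $M_\phi\le M$. Condition (a) gives
$$\phi\big(w_c(M(p))\big)\le\int\phi\circ w_c\,dp \tag{6}$$
for simple $p$, and by continuity for all $p$. This proves (1).

By (1), each $\phi\circ w_c$ is a convex transform of $\phi$. So (a) and (b) hold with $M_\phi$ in place of $M$, and $(w,M_\phi)$ exhibits PERU. ∎

### A.3 Proof of Theorem 2

By (1), each $\phi\circ w_c$ is a convex transform of $\phi$. Around any interior point of $J$, choose an open interval $N$, with compact closure in the interior of $J$, such that $(y'-\beta y)/(1-\beta)\in J$ for all $y,y'\in N$. Then for all $y,y'\in N$ there is $c$ such that
$$w_c(y+h)=y'+\beta h\quad\text{whenever }y+h\in J. \tag{7}$$

*Step 1: concavity.* For $h>0$ with $y\pm h\in J$, put
$$L(y,h)=\frac{\phi(y+h)-\phi(y)}{\phi(y)-\phi(y-h)}.$$
A strictly increasing convex transformation weakly raises this ratio. By (7), $L(y',\beta h)\ge L(y,h)$ for all $y,y'\in N$.

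Suppose $L(y,h)=\Lambda>1$ for some $y\in N$. Then $L(y',h_k)\ge\Lambda$ for all $y'\in N$ and $k\ge1$, where $h_k=\beta^kh$.

Fix $[z,z+3l]\subset N$ with $l>0$, and put $n=\lceil l/h_k\rceil$. For large $k$ we have $2nh_k\le3l$. Successive increments of $\phi$ on the grid $z+jh_k$, $0\le j\le 2n$, grow by a factor of at least $\Lambda$. Therefore
$$\phi(z+3l)-\phi(z)\ge\phi(z+2nh_k)-\phi(z+nh_k)\ge\Lambda^n\big[\phi(z+l)-\phi(z)\big].$$
The right side diverges as $k\to\infty$, a contradiction. So $\phi$ is midpoint concave on each $N$. Being continuous, it is concave on $J$.

*Step 2: regularity.* For a concave index $f$, let $\nu_f$ be the measure on the interior of $J$ defined by
$$\nu_f((x,y])=\log f_+'(x)-\log f_+'(y),$$
where $f'_+$ is the right derivative. It is nonnegative and locally finite. If $f$ and $g$ are concave indices and $f$ is a convex transform of $g$, then $f'_+/g'_+$ is nondecreasing, so $\nu_f\le\nu_g$.

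Since $\nu_{\phi\circ w_c}(S)=\nu_\phi(w_c(S))$, (7) gives
$$\nu_\phi((y',y'+\beta h])\le\nu_\phi((y,y+h])$$
for $y,y'\in N$ and small $h>0$. Let $N'$ be a compact neighborhood of the closure of $N$ in the interior of $J$. Averaging over $y\in N$ and using Fubini's theorem,
$$\nu_\phi((y',y'+\beta h])\le h\,\nu_\phi(N')/|N| .$$
Thus $\log\phi'_+$ is locally Lipschitz. So $\phi$ has the stated regularity, and $\nu_\phi$ has density $A$. Since $(\phi')^\beta\le1+\phi'$, the function $\phi_\beta$ extends continuously to any endpoint that belongs to $J$.

*Step 3: the upper bound.* Apply Lemma 1 to the restrictions of the paths $s\mapsto M((1-s)p+sq)$. Two-point lotteries give assumption 1. By (a), any $\phi\circ w_c$ gives assumption 2.

We obtain an index $g$ such that $g\circ M$ is convex, and hence $M\le M_g$. Each $\phi\circ w_c$ is a convex transform of $g$. So $g$ is an increasing concave transform of a concave function, and is itself concave. Moreover, $\nu_g\ge\nu_{\phi\circ w_c}$ for every $c$.

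At an interior $x$, choose $c$ with $u(c)=x$. Then
$$\nu_g((x,x+h])\ge\nu_\phi((x,x+\beta h]).$$
Divide by $h$ and let $h\downarrow0$. By Lebesgue's differentiation theorem, the absolutely continuous part of $\nu_g$ has density at least $\beta A$ almost everywhere. Therefore $\nu_g\ge\beta\nu_\phi=\nu_{\phi_\beta}$.

It follows that $g'_+/\phi_\beta'$ is nonincreasing, so $g$ is a concave transform of $\phi_\beta$. Hence $M\le M_g\le M_{\phi_\beta}$. The bounds on $V$ follow by backward induction on the tree.

*Step 4: Example 1.* Put $Y=e^{-\theta X}$ and $F=\inf_z\mathbb Eh_z(Y)=e^{-\beta\theta M(X)}$. Each $h_z$ is increasing and concave, and $h_z(y)\ge y^\beta$ with equality on $[z,2z]$. So $M$ is monotone and $M(\delta_x)=x$.

The function $k\mapsto\ell_k(y)$ decreases up to $k=y$ and increases afterward. If $Y\in[y_0,y_1]$, the infimum can therefore be restricted to $z\in[y_0/2,y_1]$. This gives continuity of $M$. Since $h_{kz}(ky)=k^\beta h_z(y)$, $M$ commutes with translations.

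Take $\phi(x)=-e^{-\theta x}$. As an infimum of linear functions, $F$ is concave in the law of $X$, which gives (a). Replacing a sublottery of $Y$ by its mean weakly raises each $\mathbb Eh_z(Y)$, which gives (b). Hence PERU holds.

If the range of $X$ has length at most $(\log2)/\theta$, then $F=\mathbb EY^\beta$, so $M(X)=H_{\beta\theta}(X)$. For every $X$, the inequality $h_z\ge\frac12\ell_z$ gives $F\ge\frac12(\mathbb EY)^\beta$. Together with (1),
$$H_\theta\le M\le H_\theta+\frac{\log2}{\beta\theta}. \tag{8}$$

*Step 5: sharpness.* For this $M$, suppose that $M_f\le M\le M_{f_{\beta'}}$, where $\beta'>\beta$ and $f$ is an index with the regularity stated in Theorem 2. Let $A_f$ be its Arrow–Pratt index.

On small gambles $H_{\beta\theta}\le M_{f_{\beta'}}$, which forces $\beta'A_f\le\beta\theta$ almost everywhere. Hence $M\ge M_f\ge H_\gamma$, where $\gamma=\beta\theta/\beta'<\theta$.

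Let $X_n$ equal $-n$ with probability $e^{-\gamma n}$ and $0$ otherwise. Then
$$H_\gamma(X_n)\ge-\frac{\log2}{\gamma},\qquad H_\theta(X_n)\le-\frac{(\theta-\gamma)n}{\theta}.$$
For large $n$ this contradicts (8). ∎

### A.4 Proof of Corollary 1

For finitely valued $Z$ and $R$, Taylor's formula at $x$ gives
$$M_\phi\big(x+\eta Z+\eta^2R+o(\eta^2)\big)=x+\eta\,\mathbb EZ+\eta^2\big(\mathbb ER-\tfrac12A(x)\operatorname{Var}Z\big)+o(\eta^2).$$
By backward induction, the KP continuation utility at date $t$ is
$$x+\eta Z_t-\tfrac12A(x)\eta^2\sum_{k\ge1}\beta^k\,\mathbb E_t\operatorname{Var}_{t+k-1}(Z_{t+k})+o(\eta^2).$$
Since $Z_0=0$, we get $V_\phi(d_\eta)=x-\frac12A(x)\Gamma\eta^2+o(\eta^2)$. The same holds for $\phi_\beta$, with $\beta A(x)$ in place of $A(x)$. Now apply (2). ∎

### A.5 Proof of Theorem 3

Assume PERU, and take $\Omega$ and $\phi$ from the proof of Theorem 1. Let $S$ be a map $x\mapsto kx$ with $k>0$ if $\rho\ne0$, and a translation if $\rho=0$.

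The map $S$ is a bijection of $J$ that commutes with $M$. Also $S\circ w_c=w_{c'}\circ S$, where $u(c')=S(u(c))$. Thus $S\circ\omega\in\Omega$ whenever $\omega\in\Omega$.

It follows that $\phi\circ S$ and $\phi\circ S^{-1}$ are $\Omega$-convex. By Lemma 1, both are convex transforms of $\phi$. So $\phi\circ S$ and $\phi$ are convex transforms of each other, and $\phi\circ S$ is a positive affine transformation of $\phi$.

By Theorem 2, $\phi$ is concave and $\phi'$ is positive and continuous. Since $\phi'(S(x))/\phi'(x)$ does not depend on $x$, Cauchy's functional equation applies.

*The case $\rho=0$.* Here $\phi'(x)\propto e^{-\theta x}$, and concavity gives $\theta\ge0$. Part (ii) follows from Theorems 1 and 2.

*The case $\rho\ne0$.* Here $\phi'(x)$ is proportional to a power of $|x|$. Up to an affine transformation, therefore, $\phi(u(c))=c^\alpha/\alpha$. Concavity of $\phi$ means $\alpha\le\rho$.

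The interval $J$ is $(0,\infty)$ or $(-\infty,0)$, so we may let $u(c)\to0$ in (6). This gives
$$\phi(\beta M(p))\le\int\phi(\beta x)\,dp(x).$$
Since $x\mapsto\phi(\beta x)$ is a positive affine transformation of $\phi$, we get $M\le M_\phi$. With (1), $M=M_\phi$.

Conversely, an EZ index with $\alpha\le\rho\ne0$ has $A(x)=k/|x|$ for some $k\ge0$. Since $|w_c(x)|\ge\beta|x|$, we have $\beta A(w_c(x))\le A(x)$. Thus $\phi\circ w_c$ is a convex transform of $\phi$, and (a) and (b) hold. ∎

### A.6 Proof of Proposition 1

Put $y_i=e^{-\theta x_i}$ and $Q(y)=e^{-\theta M(x)}$. The function $Q$ is positive and homogeneous of degree one.

By (a), $Q^\beta$ is concave in the law of $y$. Now mix the laws of $y$ and $y'$ with weights $\mu$ and $1-\mu$. State by state, replace the two outcomes $y_i,y_i'$ by their weighted mean. By (b), each replacement weakly raises $Q$, and the result is the law of $\mu y+(1-\mu)y'$. Hence $Q^\beta$ is concave in the vector $y$.

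A positive, quasiconcave function that is homogeneous of degree one is concave. By concavity of $Q$ and Euler's identity, every positive vector $z$ satisfies
$$Q(y_1z_1,\dots,y_nz_n)\le\sum_i\partial_iQ(y)\,y_iz_i=Q(y)\sum_iq_iz_i .$$
Use $M\le H_{\beta\theta}$ on the left and $M\ge H_\theta$ on the right. Writing $\mathbb E^*$ for expectation under $q^*$, we obtain
$$\sum_iq_iz_i\ge e^{-\varepsilon}\big(\mathbb E^*z^\beta\big)^{1/\beta}.$$

For a proper subset $S$ of states and $t\in(0,1]$, take $z=1+t(\mathbf 1_S-q^*(S))$. Then $\mathbb E^*z=1$ and $\mathbb E^*z^2\le1+t^2/4$. Jensen's inequality under the probability $zq^*$ gives $\mathbb E^*z^\beta\ge(\mathbb E^*z^2)^{\beta-1}$. Therefore
$$1+t\big(q(S)-q^*(S)\big)\ge e^{-\varepsilon}(1+t^2/4)^{-\kappa}\ge1-\varepsilon-\kappa t^2/4 .$$
So $q^*(S)-q(S)\le\varepsilon/t+\kappa t/4$. The infimum over $t\in(0,1]$ is at most $\max\{2\varepsilon,\sqrt{\kappa\varepsilon}\}$. Passing to complements gives the other sign. ∎

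### A.7 Proof of Theorem 4

We have $U_0-\mathbb EU_0=\int_0^\infty\beta^{\lceil y\rceil}\,\bar b\cdot dB_y$. The variance of $U_0$ that is unresolved at date $k$ is therefore
$$R_k=\sigma_U^2\int_{\tau_k}^\infty\beta^{2\lceil y\rceil}dy,\qquad R_0=\frac{\beta^2\sigma_U^2}{1-\beta^2}.$$
The integral is continuous and strictly decreasing in $\tau_k$, and $R_k=\beta^{2k}R_0$ when $\tau_k=k$. So schedules correspond exactly to nonincreasing sequences starting at $R_0$ with
$$0\le R_k\le\beta^{2k}R_0. \tag{9}$$
Smaller sequences are more informative. Since $U_0-\beta^kU_k$ is known at date $k-1$, we have $s_k=\beta^{-2k}(R_{k-1}-R_k)$.

Put $\bar s=\sigma_U^2/(1-\beta^{2T})$, so that $\bar s=e_TR_0$.

*The fast schedule.* Let $s_k=\bar s$ for $k\le T$ and $s_k=0$ afterward. For $k\le T$,
$$R_k=R_0\Big(1-\frac{1-\beta^{2k}}{1-\beta^{2T}}\Big).$$
This satisfies (9), and $R_T=0$. By (3), the cost of this schedule is $\psi(\bar s)N_f$, where $N_f=\beta(1-\beta^T)/(1-\beta)$.

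*The batched schedule.* Let $s_k=0$ if $R_{k-1}\le\beta^{2k}R_0$, and $s_k=\bar s$ otherwise. I claim that
$$(1-e_T)\beta^{2k}R_0\le R_k\le\beta^{2k}R_0. \tag{10}$$
This holds at $k=0$; assume it at $k-1$. If $s_k=0$, both bounds are immediate. If $s_k=\bar s$, then $R_k>\beta^{2k}(R_0-\bar s)$, which is the lower bound. Also
$$R_k\le\beta^{2k-2}R_0-\beta^{2k}\sigma_U^2=\beta^{2k}R_0 .$$

So this is a schedule. It reveals no more than the fast schedule through date $T$, when the fast schedule has revealed everything. Thus $\tau^g\le\tau^b\le\tau^f$.

Its cost is $\psi(\bar s)N_b$, where $N_b$ is the sum of $\beta^k$ over announcement dates. Summation by parts and (10) give
$$\bar sN_b=\sum_{k\ge1}\beta^{-k}(R_{k-1}-R_k)=\frac{R_0}\beta+\sum_{k\ge1}\big(\beta^{-k-1}-\beta^{-k}\big)R_k\ge(1-e_T)\frac{\beta\sigma_U^2}{1-\beta}.$$
Hence $N_f/N_b\le1/[(1+\beta^T)(1-e_T)]$, and $\chi:=1-N_f/N_b$ lies in $[\chi_T,1)$.

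*The identity.* The left side of (4) is
$$\chi\big[G-\psi(\bar s)N_f\big]+(1-\chi)\psi(\bar s)(N_b-N_f)=\chi G+\psi(\bar s)\big[(1-\chi)N_b-N_f\big]=\chi G .$$

*Asymptotics and optimality.* For $T=\lceil(1-\beta)^{-1/2}\rceil$, both $e_T$ and $1-\beta^T$ are $O(\sqrt{1-\beta})$. This gives the estimate for $\chi_T$.

Under EZ utility, $\psi(s)=\theta s/2$, and the series in (3) converges for every schedule. The same summation by parts shows that the cost is nondecreasing in each $R_k$. It is therefore largest under $\tau^g$, where it equals $G$. It is smallest when $R_1=0$, where it equals $\theta R_0/(2\beta)=G/(1+\beta)$. The difference is $\beta G/(1+\beta)$. ∎

## References

Ai, H., R. Bansal, H. Guo, and A. Yaron (2024). "An Arrow–Pratt Theory of Preference for Early Resolution of Uncertainty." Working paper.

Andreasen, M., and K. Jørgensen (2020). "The Importance of Timing Attitudes in Consumption-Based Asset Pricing Models." *Journal of Monetary Economics* 111.

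Andries, M., T. Eisenbach, and M. Schmalz (2024). "Horizon-Dependent Risk Aversion and the Timing and Pricing of Uncertainty." Federal Reserve Bank of New York Staff Report 703.

Bansal, R., and A. Yaron (2004). "Risks for the Long Run: A Potential Resolution of Asset Pricing Puzzles." *Journal of Finance* 59.

Cerreia-Vioglio, S. (2009). "Maxmin Expected Utility on a Subjective State Space: Convex Preferences under Risk." Working paper.

Cerreia-Vioglio, S., F. Maccheroni, and M. Marinacci (2017). "Stochastic Dominance Analysis without the Independence Axiom." *Management Science* 63.

Chew, S. H., and L. Epstein (1989). "The Structure of Preferences and Attitudes towards the Timing of the Resolution of Uncertainty." *International Economic Review* 30.

Debreu, G. (1976). "Least Concave Utility Functions." *Journal of Mathematical Economics* 3.

Dillenberger, D. (2010). "Preferences for One-Shot Resolution of Uncertainty and Allais-Type Behavior." *Econometrica* 78.

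Dubra, J., F. Maccheroni, and E. Ok (2004). "Expected Utility Theory without the Completeness Axiom." *Journal of Economic Theory* 115.

Epstein, L., E. Farhi, and T. Strzalecki (2014). "How Much Would You Pay to Resolve Long-Run Risk?" *American Economic Review* 104.

Epstein, L., and S. Zin (1989). "Substitution, Risk Aversion, and the Temporal Behavior of Consumption and Asset Returns: A Theoretical Framework." *Econometrica* 57.

Grant, S., A. Kajii, and B. Polak (1998). "Intrinsic Preference for Information." *Journal of Economic Theory* 83.

Grant, S., A. Kajii, and B. Polak (2000). "Temporal Resolution of Uncertainty and Recursive Non-Expected Utility Models." *Econometrica* 68.

Kreps, D., and E. Porteus (1978). "Temporal Resolution of Uncertainty and Dynamic Choice Theory." *Econometrica* 46.

Lazrak, A. (2004). "Generalized Stochastic Differential Utility and Preference for Information." *Annals of Applied Probability* 14.

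Montrucchio, L., and L. Stanca (2026). "Uniqueness of Recursive Utility with Unbounded Consumption and Non-Expected Utility." arXiv:2610.03157.

Sarver, T. (2018). "Dynamic Mixture-Averse Preferences." *Econometrica* 86.

Skiadas, C. (1998). "Recursive Utility and Preferences for Information." *Economic Theory* 12.

Stanca, L. (2023). "Recursive Preferences, Correlation Aversion, and the Temporal Resolution of Uncertainty." arXiv:2304.04599, revised version.

Strzalecki, T. (2013). "Temporal Resolution of Uncertainty and Recursive Models of Ambiguity Aversion." *Econometrica* 81.
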